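\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}

\title{\large A short proof that the stability constant of the Lennard-Jones potential is at most 12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $n$ particles in $\R^3$ interacting through the Lennard-Jones potential
$\Phi(x)=\|x\|^{-12}-2\|x\|^{-6}$ have energy at least $-12n$. This implies Yuhjtman's bound
$14.316$ for the stability constant, and improves it. The proof uses only the Fourier transform
of a Gaussian and an upper bound for one quartic polynomial, and can be checked by hand.
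\end{abstract}

\section{Introduction}

Two neutral atoms repel each other strongly when they are close and attract each other weakly when they
are far apart. The standard model for this behaviour is the Lennard-Jones potential. In units where its
well has depth $1$ and lies at distance $1$, it reads
$$\Phi(x)=\|x\|^{-12}-2\|x\|^{-6},\qquad x\in\R^3\setminus\{0\},$$
with $\|x\|$ the Euclidean norm. A finite configuration $Q\subset\R^3$, with $|Q|$ points, has energy
$$U(Q)=\sum_{\substack{\{x,y\}\subset Q\\ x\neq y}}\Phi(x-y),$$
each unordered pair being counted once. The ``stability constant'' $B$ is the least number such that
$U(Q)\geq -B|Q|$ for all $Q$. Its finiteness is classical (\cite{Ruelle}, section 3.2), but its value is
unknown. Here we show that $B\leq 12$ (theorem \ref{main}).

The size of $B$ matters in the theory of the dilute gas. Procacci and Yuhjtman \cite{PY} proved that, at
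inverse temperature $\beta$, the Mayer series converges for activities
$$|\lambda|<\Big(e^{\beta B+1}\int_{\R^3}\big(1-e^{-\beta|\Phi(x)|}\big)\,dx\Big)^{-1},$$
so any gain on $B$ enlarges the guaranteed radius by a factor exponential in $\beta$.

Schachinger, Addis, Bomze and Schoen \cite{Sch} obtained $B\leq 41.66$, while the face centered cubic
lattice gives $B\geq 8.61$. The closest work to ours is that of Yuhjtman \cite{Y}, whose main theorem is
$B\leq 14.316$. We know of no better bound and no simpler proof in the literature, and this is still the
constant used in recent work on optimal clusters \cite{Li}. The proof in \cite{Y} first shows that
minimizers exist and that their particles are more than $0.684$ apart. It then averages a truncated
subharmonic majorant of $-\Phi$ over balls of radius $0.49$ and pays for the overlaps of the balls with the
repulsion, which leads to several numerical integral estimates and an inequality of degree $15$.
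Our argument applies directly to an arbitrary configuration and needs none of these steps. In particular,
it neither uses nor reproves the separation estimate, which is a result of independent interest.

We follow the classical criterion of Fisher and Ruelle \cite{FR}, \cite{Ruelle}: if a function of positive
type lies below the potential, then half of its value at the origin bounds the stability constant. The same
principle underlies the linear programming bounds for energy of Cohn and Kumar \cite{CK}. To apply it we use two
more standard ideas. One is Ewald's splitting, in which $2r^{-6}=\int_0^\infty t^2e^{-tr^2}dt$ is cut at a
finite value of $t$; see \cite{IIG} for its use in computing dispersion forces. The other is that the heat
flow decreases the $L^2$ norm, which allows one narrow Gaussian to control all the wider ones.
Our contribution is the particular function (\ref{f}) built from these ingredients. It has exactly the
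tail $-2r^{-6}$, so the attractive term cancels when we compare it with $\Phi$, and only a quartic
polynomial is left to estimate.

In section 2 we define this function and prove its positivity property. In section 3 we check that it lies
below $\Phi$. The theorem follows in section 4. No result from the papers cited above is used in the proofs.

\section{Elementary facts about Gaussian sums}

\begin{notation}
The variable $s$ stands for a squared distance. A sum $\sum_{x,y\in Q}$ runs over all $|Q|^2$ ordered
pairs, including those with $x=y$.
\end{notation}

For $s\geq 0$, define
\begin{equation}\label{f}
f(s)=(33-30s)e^{-3s}-\int_0^3 t^2e^{-ts}\,dt .
\end{equation}
Note that $f(0)=33-9=24$.

\begin{proposition}\label{positive}
For every finite $Q\subset\R^3$,
$$\sum_{x,y\in Q}f(\|x-y\|^2)\geq 0 .$$
\end{proposition}

\begin{proof}
For $t>0$ let
$$g(t)=t^{3/2}\sum_{x,y\in Q}e^{-t\|x-y\|^2}.$$
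The Gaussian integral
$t^{3/2}e^{-t\|z\|^2}=(4\pi)^{-3/2}\int_{\R^3}e^{-\|k\|^2/(4t)}e^{ik\cdot z}\,dk$ gives
$$g(t)=(4\pi)^{-3/2}\int_{\R^3}e^{-\|k\|^2/(4t)}\,\Big|\sum_{x\in Q}e^{ik\cdot x}\Big|^2dk ,$$
so $g$ is nondecreasing. Write $s=\|x-y\|^2$ inside the sums. From the definition of $g$ and
$\int_0^3 t^{1/2}dt=2\sqrt3$ we get
\begin{align*}
0\leq\int_0^3 t^{1/2}\big(g(3)-g(t)\big)\,dt
 &=\sum_{x,y\in Q}\Big(18e^{-3s}-\int_0^3t^2e^{-ts}\,dt\Big),\\
0\leq\frac{10}{\sqrt3}\,g'(3)&=\sum_{x,y\in Q}(15-30s)e^{-3s}.
\end{align*}
Adding the two lines proves the proposition.
\end{proof}

\section{Comparison with the potential}

\begin{proposition}\label{below}
For every $s>0$ we have $f(s)<s^{-6}-2s^{-3}$. That is, $f(\|x\|^2)<\Phi(x)$ for all $x\neq0$.
\end{proposition}

\begin{proof}
Integrating by parts twice,
$$\int_0^3t^2e^{-ts}\,dt=\frac{2-(2+6s+9s^2)e^{-3s}}{s^3}.$$
Therefore
$$f(s)=s^{-6}\,(se^{-s})^3\,p(s)-2s^{-3},\qquad p(s)=2+6s+9s^2+33s^3-30s^4 .$$
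Since $0<se^{-s}\leq e^{-1}$, it is enough to show that $p(s)<e^3$. With $u=s-1$ we have the identity
$$p(s)=20+3u-u^2(15+27s+30s^2).$$
If $0<s\leq1$, it gives $p(s)\leq20$. If $s\geq1$, it gives
$$p(s)\leq 20+3u-72u^2=20+\tfrac1{32}-72\big(u-\tfrac1{48}\big)^2\leq 20+\tfrac1{32}.$$
Finally, $20+\frac1{32}<20.07<2.718^3<e^3$.
\end{proof}

\section{Lower bound for the energy per particle}

\begin{theorem}\label{main}
Let $\Phi(x)=\|x\|^{-12}-2\|x\|^{-6}$. For every nonempty finite $Q\subset\R^3$,
$$\frac1{|Q|}\sum_{\substack{\{x,y\}\subset Q\\ x\neq y}}\Phi(x-y)\;\geq\;-12\;>\;-14.316 .$$
Hence the stability constant of the Lennard-Jones potential satisfies $B\leq12$.
\end{theorem}

\begin{proof}
In the sum of proposition \ref{positive}, each of the $|Q|$ terms with $x=y$ equals $f(0)=24$.
Each unordered pair of distinct points appears twice, and its term is at most $\Phi(x-y)$ by
proposition \ref{below}. Thus
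\[0\leq\sum_{x,y\in Q}f(\|x-y\|^2)\leq 24\,|Q|+2\,U(Q).\qedhere\]
\end{proof}

\end{document}
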